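\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\As}{\mathrm{As}(\pi)}
\newcommand{\St}{\mathrm{St}}
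\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Derivative at $s=1$ of the $p$-adic Asai $L$-function of a Bianchi modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $K$ be an imaginary quadratic field and $\pi$ the automorphic representation of a Bianchi cusp form of weight $2$, Steinberg at the primes above $p$. The $p$-adic Asai $L$-function of $\pi$ has a trivial zero at $s=1$. When $p$ is inert or ramified in $K$, we express the derivative at this point in terms of the complex Asai $L$-value and the automorphic $\Ll$-invariant of $\pi$. When $p$ splits, we show that the zero is at least double. This answers a question of Loeffler and Williams. No hypothesis is made on the prime $p$, the class number of $K$, or the conductor and central character of $\pi$ outside $p$.

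\tableofcontents

\section{Introduction}

In this paper we study the trivial zero of the $p$-adic Asai $L$-function constructed in \cite{LW}. Throughout, $p$ is a prime and $\C$ is identified with $\C_p$ by a fixed field isomorphism. We normalize $\log_p(p)=0$ and write $\langle x\rangle^s=\exp(s\log_p x)$.

Let $V$ be a motive over $\Q$ which is ordinary at $p$ and critical at $s=1$. Coates and Perrin-Riou \cite{CPR} predict a $p$-adic $L$-function with $L_p(1,V)=\mathcal{E}(V)L(1,V)/\Omega$, where $\Omega$ is a period and $\mathcal{E}(V)$ is a product of modified Euler factors at $p$. Some of these factors may be zero, and Greenberg \cite{Gre} describes what should happen then.

\begin{conj}\label{conj}
Suppose that exactly $g$ factors of $\mathcal{E}(V)$ are zero, and let $\mathcal{E}^*(V)$ be the product of the others. Then
\[
L_p(s,V)=\Ll(V)\,\mathcal{E}^*(V)\frac{L(1,V)}{\Omega}(s-1)^g+O\big((s-1)^{g+1}\big),
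\]
where $\Ll(V)$ is a non-zero number defined by Galois cohomology.
\end{conj}

Among the known cases of this formula are elliptic curves over $\Q$ \cite{GS}, modular elliptic curves over totally real fields \cite{Mok,Spi}, and symmetric squares of modular forms (Greenberg and Tilouine in the Steinberg case, Dasgupta \cite{Das} in general). When no Shimura variety is available, the problem is usually divided in two. One first proves the formula with an \emph{automorphic} $\Ll$-invariant, defined after Darmon \cite{Dar} and Spie\ss{} \cite{Spi} by the cohomology of $p$-arithmetic groups. One then compares this invariant with the Galois one. The first step was carried out for the standard $L$-function of a Bianchi form by Barrera Salazar and Williams \cite{BW}. Both steps are treated for $\mathrm{GL}_3/\Q$, under some hypotheses, in \cite{BGW}.

Let $K$ be an imaginary quadratic field, $\eta$ its quadratic character and $\pi$ a cohomological cuspidal representation of $\GL(\A_K)$. We write $L(s,\As,\chi)$ for the Asai $L$-function twisted by a Dirichlet character $\chi$, and $L^{(p)}$ when the Euler factor at $p$ is removed. If $\pi$ corresponds to an elliptic curve $E/K$, then $L(s,\As)$ is the $L$-function of the tensor induction of $H^1(E)$ to $\Q$. Ghate \cite{Gha} proved the algebraicity of its critical values. They were interpolated $p$-adically in \cite{LW,BGV}; see \cite{Nam} for CM fields and \cite{Deo} for non-ordinary forms.

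The interpolation formula of \cite{LW} at $s=1$ contains the factor $1-\lambda_p^{-1}$, where $\lambda_p$ is the $U_p$-eigenvalue. Loeffler and Williams point out the resulting exceptional zero and ask for an analogue of the theory of \cite{BW}. We have $\lambda_p=1$ exactly when $\pi$ has weight $2$ and $\pi_p$ is the twist of the Steinberg representation by an unramified character $\nu$ with $\nu(p)=1$. By Chevalley's theorem \cite{Che}, $\nu$ is the $p$-component of a finite order Hecke character of $K$ which is trivial on $\A_\Q^\times$. Twisting by such a character does not change the Asai $L$-function. So we assume from now on that
\begin{center}
\emph{$\pi$ has weight $2$ and $\pi_\pp$ is the Steinberg representation for all $\pp\mid p$.}
\end{center}

Fix $\Omega\in\C^\times$, for instance Ghate's period. For suitable integers $c>1$ there is a unique bounded measure $\nu_c$ on $\Z_p^\times/\{\pm1\}$ such that
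\begin{equation}\label{interp}
\int\chi\,\dd\nu_c=\big(c^2-\chi(c)^2\big)\,G(\chi)\,\frac{L^{(p)}(1,\As,\chi^{-1})}{\Omega}
\end{equation}
for all even $\chi$ of conductor $p^n>1$. Here $G(\chi)=\sum_u\chi(u)e^{2\pi iu/p^n}$. Up to normalization and finitely many Euler factors, this is the measure of \cite{LW}. Those Euler factors can vanish at $s=1$, so we construct $\nu_c$ anew in Theorem \ref{measure}. We put
\[
L_p(s,\As)=\frac{1}{c^2-\langle c\rangle^{2s-2}}\int\langle x\rangle^{s-1}\dd\nu_c(x).
\]
This function is analytic near $s=1$ and independent of $c$. The factor $\mathcal{E}$ of Conjecture \ref{conj} is the value at $s=1$ of $(1-p^{s-1})(1-\eta(p)p^{1-s})$. Thus $g=2$ if $p$ splits in $K$ and $g=1$ otherwise. We prove the following.

\begin{theo}\label{main}
We have $L_p(1,\As)=0$. Moreover:
\begin{itemize}
\item[i)] Suppose that $p$ is inert or ramified in $K$, and let $\Ll(\pi)$ be the automorphic $\Ll$-invariant of $\pi$. Then
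\[
\frac{\dd}{\dd s}L_p(s,\As)\Big|_{s=1}=\Ll(\pi)\,\big(1-\eta(p)\big)\,\frac{L(1,\As)}{\Omega}
\]
and $L(1,\As)\neq0$. In particular the zero is simple if and only if $\Ll(\pi)\neq0$.
\item[ii)] Suppose that $p$ splits in $K$. Then $L_p(s,\As)$ vanishes to order at least $2$ at $s=1$.
\end{itemize}
\end{theo}

The definition of $\Ll(\pi)$ is recalled in Section \ref{Linv}. Up to normalization, it is the invariant which governs the trivial zero of the standard $L$-function \cite{BW,Geh}. When $\pi$ is a base change from $\Q$, the Asai $L$-function is the product of a symmetric square and a Dirichlet $L$-function, and the theorem reduces to known results. To our knowledge it is new whenever $\pi$ is not a twist of a base change.

The method of Greenberg and Stevens is not available here, since $\pi$ need not lie in a family with dense classical points. In place of a first order deformation of the weight, we use the extension of the Steinberg representation which defines $\Ll(\pi)$. The modular symbol of $\pi$ and the Siegel units give a $\GL^+(\Z[1/p])$-invariant linear form $P$ on a space of functions of two $p$-adic variables. The new ingredient is an explicit function in this space on which the Atkin--Lehner element acts by $-1$, so that $P$ kills it. Its trace to level one has two terms, which $P$ sends to the two sides of the formula.

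We point out what is not proved. If $\pi$ corresponds to an elliptic curve with Tate period $q$, then Conjecture \ref{conj} predicts the formula in i) with $\log_p\N(q)/\mathrm{ord}_p\N(q)$ in place of $\Ll(\pi)$, where $\N$ is the norm to $\Q_p$. The equality of these two numbers is a conjecture on $\pi$ alone, which goes back to Trifkovi\'c \cite{Tri} and is treated for base change forms in \cite{BW}. We do not address it; Theorem \ref{main} shows that it is equivalent to Greenberg's formula for the Asai motive. Nor do we compute the second derivative in ii), or study the zeros which come from removing the Euler factor at a prime of good reduction.

The paper is organized as follows. Section \ref{Bianchi} recalls Bianchi modular symbols and the $\Ll$-invariant, and Section \ref{Eis} the cocycle of Siegel units. Section \ref{Asai} gives the integral expression of the Asai $L$-function. We define $P$ in Section \ref{form} and $\nu_c$ in Section \ref{padicL}. The two parts of Theorem \ref{main} are proved in Sections \ref{derivative} and \ref{split}.

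\section{Bianchi modular forms}\label{Bianchi}

In this section we attach to $\pi$ a modular symbol and an $\Ll$-invariant. Write $\oo_K=\Z\oplus\Z\theta$ with $\mathrm{Im}\,\theta>0$. Put $\varrho(a+b\theta)=b$ and extend $\varrho$ linearly to $K\otimes R$ for every $\Q$-algebra $R$. Let $\ee$ be the character of $\A/\Q$ with $\ee_\infty(x)=e^{2\pi ix}$. We set $K_p=K\otimes\Q_p$ and $\oo=\oo_K\otimes\Z_p$, and denote by $\N:K_p\to\Q_p$ the norm. Vectors are rows, and matrices act on functions by $(gF)(v)=F(vg)$.

\subsection{The complex theory}

Let $\pi_f$ be the finite part of $\pi$, in the unitary normalization. Its central character $\varepsilon$ has finite order. Let $\ff\mapsto W_\ff$ be its Whittaker model for $\ee\circ\varrho$. The harmonic $1$-form attached to $\ff\in\pi_f$ on hyperbolic space $\{(z,t)\in\C\times\R_{>0}\}$ is
\begin{equation}\label{Fourier}
\omega(\ff)=\dd\sum_{\alpha\in K^\times}W_\ff(\diag(\alpha,1))\,k(|\alpha|t)\,e^{2\pi i\varrho(\alpha z)},\qquad k(t)=tK_1\Big(\frac{2\pi t}{\mathrm{Im}\,\theta}\Big),
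\end{equation}
where $K_1$ is the Bessel function (see \cite{Gha,LW}). It decreases rapidly at the cusps, and $\gamma^*\omega(\gamma\ff)=\omega(\ff)$ for $\gamma\in\GL(K)$. Let $\Delta_K$ be the group of divisors of degree $0$ on $\PP^1(K)$. Integration between cusps gives a non-zero $\GL(K)$-invariant linear form
\[
m:\Delta_K\otimes\pi_f\to\C,\qquad m(D\otimes\ff)=\int_D\omega(\ff).
\]

\subsection{The $p$-adic theory}

Let $\PP=\PP^1(K_p)$, with homogeneous coordinates $w=(w_1,w_2)$ and affine coordinate $y=w_2/w_1$. If $p$ does not split, the Steinberg representation $\St$ is the space $C^\infty(\PP)$ of locally constant functions modulo constants. If $p$ splits, then $\PP=\PP^1(\Q_p)^2$ and $\St$ is $C^\infty(\PP)$ modulo sums of functions of a single coordinate. We write $\pi_f=\pi^p\otimes\St$. Since $\varepsilon$ is trivial at $p$ and at $\infty$, the scalars $K^\times$ act trivially on $\pi^p$.

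\begin{lemma}
For $D\in\Delta_K$ and $\ff\in\pi^p$, the map $h\mapsto m(D\otimes\ff\otimes h)$ is a bounded $\C_p$-valued measure on $\PP$ of total mass zero.
\end{lemma}
\begin{proof}
The stabilizer of $\ff$ in $\SL(K)$ is dense in $\SL(K_p)$. So it has finitely many orbits on the balls of $\PP$ (on products of two balls if $p$ splits). For such a set $B$, the vector $\ff\otimes\one_B$ is fixed by an arithmetic group, over which $\Delta_K$ is finitely generated. Hence all the numbers $m(D\otimes\ff\otimes\one_B)$ lie in a finitely generated subgroup of $\C_p$.
\end{proof}

We can therefore evaluate $m$ on continuous functions on $\PP$, and it remains invariant.

\subsection{The $\Ll$-invariant}\label{Linv}

Suppose that $p$ does not split. We consider the homomorphisms
\[
l=\log_p\circ\,\N,\qquad o=\mathrm{ord}_p\circ\N
\]
on $K_p^\times$. For $w\in K_p^2\setminus0$, let $\delta(w)$ be $w_1$ if $|w_1|\geq|w_2|$ and $w_2$ otherwise. The function $\delta$ is continuous and $\delta(aw)=a\delta(w)$.

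Let $\lambda:K_p^\times\to\C_p$ be a non-zero continuous homomorphism. Following \cite{Bre,Spi}, let $\St(\lambda)$ be the space, modulo constants, of continuous $F:K_p^2\setminus0\to\C_p$ for which there is $b\in\C_p$ with $F(aw)=F(w)+b\lambda(a)$ for all $a$ and $w$. The map $F\mapsto b$ gives an exact sequence of $\mathrm{PGL}_2(K_p)$-modules
\[
0\to\St^{\mathrm{c}}\to\St(\lambda)\to\C_p\to0,
\]
where $\St^{\mathrm{c}}$ is the space of continuous functions on $\PP$ modulo constants. The function $\lambda\circ\delta$ lifts $1$.

Let $\mathcal{K}\subset\GL(\A_{K,f}^p)$ be the level group of the new vector of $\pi^p$, and let $Z$ be the center of $\GL(\A_{K,f}^p)$. Let $\Pi$ be the representation compactly induced from the character $\varepsilon$ of $Z\mathcal{K}$; it surjects onto $\pi^p$. The group $\bar G=\mathrm{PGL}_2(K)$ acts on $\MM=\Hom(\Delta_K\otimes\Pi,\C_p)$, and $m$ defines a $\bar G$-map $\St^{\mathrm{c}}\to\MM$. Pushing out $\St(\lambda)$ gives a class $\kappa(\lambda)\in H^1(\bar G,\MM)$, which is linear in $\lambda$.

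For trivial central character the next result is well known \cite{Dar,Spi,BW,Geh}. We repeat the usual argument to cover all $\varepsilon$.

\begin{prop}\label{defL}
There is a unique $\Ll(\pi)\in\C_p$ with $\kappa(l)=\Ll(\pi)\kappa(o)$. Consequently, for $\lambda=l-\Ll(\pi)o$, the form $m$ extends to a $\GL(K)$-invariant linear form
\[
\tilde m:\Delta_K\otimes\Pi\otimes\St(\lambda)\to\C_p.
\]
\end{prop}
\begin{proof}
Let $0\to C_1\to C_0\to\C_p\to0$ be the chain complex of the tree of $\mathrm{PGL}_2(K_p)$. It gives an exact sequence
\[
\Hom_{\bar G}(C_0,\MM)\to\Hom_{\bar G}(C_1,\MM)\to H^1(\bar G,\MM)\to\Ext^1_{\bar G}(C_0,\MM),
\]
on which the Hecke operators at good primes act through $\Pi$. For an arithmetic subgroup $\Gamma'$ of $\bar G$, the group $H^i(\Gamma',\Hom(\Delta_K,\C_p))$ is the $H^{i+1}_c$ of the corresponding Bianchi orbifold. By Shapiro's lemma, the two outer terms are therefore summands of $H^1_c$ and $H^2_c$ in level $\mathcal{K}\GL(\oo)$. Similarly, the second term embeds in $H^1_c$ with Iwahori level at $p$.

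The non-cuspidal part of these groups is Eisenstein \cite{Har}, and $\pi_p$ is ramified. By strong multiplicity one, the generalized $\pi$-eigenspace is zero in the outer terms and has dimension at most $1$ in the second. So the generalized $\pi$-eigenspaces of the second and third terms are isomorphic, and the latter contains every $\kappa(\lambda)$.

The class of $o\circ\delta$ in $\St(o)$ is fixed by $K_p^\times\GL(\oo)$. It defines a map $C_0\to\St(o)$ which lifts the augmentation. This map sends each edge to a non-zero multiple of the characteristic function of a ball, so it maps $C_1$ onto $\St$. Thus $\kappa(o)$ is, up to sign, the image of the non-zero eigenvector $C_1\to\St\to\MM$, and $\kappa(o)\neq0$. This proves the first claim. The second is the equality $\kappa(\lambda)=0$.
\end{proof}

\section{Eisenstein series}\label{Eis}

In this section we recall how the Siegel units define a cocycle with values in measures. Let $\Gamma=\GL^+(\Z[1/p])$, acting on the upper half plane $\HH$.

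\subsection{Siegel units}

For a Schwartz function $\Phi$ on $\A_f^2$ with $\Phi(0)=0$, the series
\[
E(\tau,\Phi,s)=\sum_{v\in\Q^2\setminus0}\Phi(v)\frac{\mathrm{Im}(\tau)^s}{|v_1\tau+v_2|^{2s}}
\]
has a meromorphic continuation, which vanishes at $s=0$.

Let $N\geq1$ be prime to $p$, and let $c>1$ be prime to $6p$ with $c\equiv1\bmod N^2$. On each elliptic curve $A$ there is a canonical function ${}_c\theta_A$ with divisor $c^2(0)-A[c]$. These functions are compatible with the norm along isogenies of degree prime to $c$ \cite[Proposition 1.3]{Kat}.

Let $\Lambda\subset\Q^2$ be a lattice with $\Lambda[1/Np]=\Z[1/Np]^2$, and let $v\in\Z[1/Np]^2\setminus\Lambda$. Let $\Lambda_\tau$ be the image of $\Lambda$ under $(x_1,x_2)\mapsto x_1\tau+x_2$. For the characteristic function $\Phi$ of $v+\hat\Lambda$, we put
\[
g_\Phi(\tau)={}_c\theta_{\C/\Lambda_\tau}(v_1\tau+v_2).
\]
This is a modular unit. By norm compatibility, $\Phi\mapsto g_\Phi$ extends to a homomorphism on the group generated by these characteristic functions. From the definition,
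\begin{equation}\label{equiv}
g_\Phi(\gamma\tau)=g_{\gamma^{-1}\Phi}(\tau)\qquad(\gamma\in\Gamma).
\end{equation}
Let $\Phi\mapsto\Phi_c$ be the linear map which replaces $v+\hat\Lambda$ by $cv+\hat\Lambda$. Kronecker's second limit formula, in its form at $s=0$ \cite{Sta}, says that $E'(\tau,c^2\Phi-\Phi_c,0)=-2\log|g_\Phi(\tau)|$, where $E'=\partial E/\partial s$. Taking the holomorphic differential in $\tau$ gives
\begin{equation}\label{Kron}
\dd\log g_\Phi=-\partial E'(\tau,c^2\Phi-\Phi_c,0).
\end{equation}
We extend $\Phi\mapsto\dd\log g_\Phi$ by $\C$-linearity.

\subsection{The Eisenstein cocycle}

Let $X=(\Q_p^2\setminus0)/p^\Z$, which we also identify with the set of primitive vectors of $\Z_p^2$. Let $M$ be the group of $\Z$-valued functions on $(\A_f^p)^2$ which are supported in $N^{-1}(\hat\Z^p)^2$ and are invariant under translation by $N(\hat\Z^p)^2$ and under multiplication by $p$. It is free of finite rank and $\Gamma$ acts on it. The following is the Dedekind--Rademacher cocycle of \cite{DPV}, with a tame level added.

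\begin{prop}\label{cocycle}
There is a $1$-cocycle $\mu:\Gamma\to\Hom(M\otimes C^\infty(X,\Z),\Z)$ such that:
\begin{itemize}
\item[a)] for $\phi\in M$, the measure $\mu(\gamma,\phi)=\mu(\gamma)(\phi\otimes\,\cdot\,)$ on $X$ has total mass zero;
\item[b)] if $\gamma$ fixes $\Phi$, then $\mu(\gamma)(\Phi)=\frac{1}{2\pi i}\int_\tau^{\gamma\tau}\dd\log g_\Phi$.
\end{itemize}
\end{prop}
\begin{proof}
By (\ref{equiv}) for the scalar matrix $p$, the map $\Phi\mapsto g_\Phi$ is well defined and $\Gamma$-equivariant on $M\otimes C^\infty(X,\Z)$. The function $\one_X$ is represented by $\one_{\Z_p^2}-\one_{p\Z_p^2}$. If $\phi(0)=0$, the same relation gives $g_{\phi\otimes\one_X}=1$. If $\phi$ is the characteristic function of $(\hat\Z^p)^2$, then $g_{\phi\otimes\one_X}$ is a modular unit of level one, hence a constant $e^{2\pi ia}$. So $g_{\phi\otimes\one_X}=e^{2\pi ia\phi(0)}$ for all $\phi\in M$.

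The group $C^\infty(X,\Z)$ has a basis containing $\one_X$. We can therefore choose holomorphic functions $u_\Phi$ on $\HH$, additive in $\Phi$, with $e^{2\pi iu_\Phi}=g_\Phi$ and $u_{\phi\otimes\one_X}=a\phi(0)$. By (\ref{equiv}),
\[
\mu(\gamma)(\Phi)=u_\Phi(\gamma\tau)-u_{\gamma^{-1}\Phi}(\tau)
\]
is an integer independent of $\tau$. It satisfies $\mu(\gamma\gamma')(\Phi)=\mu(\gamma)(\Phi)+\mu(\gamma')(\gamma^{-1}\Phi)$, and a) and b) are clear.
\end{proof}

\section{The Asai $L$-function}\label{Asai}

In this section we recall the Rankin--Selberg integral of \cite{Fli,Gha} in the form we need, and we compute two local integrals at $p$.

\subsection{The integral expression}

Let $\chi$ be an even finite order character of $\Z_p^\times$. Let $\prod\chi_v$ be the id\`ele class character with $\chi_p|_{\Z_p^\times}=\chi$ which is unramified outside $p$. Then $\chi_\infty=1$, $\chi_p(p)=1$ and $\chi_\ell(\ell)=\chi(\ell)^{-1}$ for $\ell\neq p$. For every prime $\ell$, a vector $\ff\in\pi_\ell$ and a Schwartz function $\phi$ on $\Q_\ell^2$, put
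\[
Z_\ell(\ff\otimes\phi,\chi,s)=\int_{U(\Q_\ell)\backslash\GL(\Q_\ell)}W_\ff(g)\,\phi((0,1)g)\,\chi_\ell(\det g)|\det g|^s\,\dd g.
\]
Here $U$ is the upper unipotent group, and $\GL(\Z_\ell)$, $U(\Z_\ell)$ and $\Z_\ell^\times$ have volume $1$.

For unramified data and $\chi=1$, this integral is the Euler factor at $\ell$ of $L(s+1,\As)$ \cite{Fli}. In general these integrals span the $\C[\ell^{\pm s}]$-module generated by that Euler factor; see \cite{Jac} for $\ell$ split and \cite[Theorem 4.2]{Mat} otherwise. Averaging over $\GL(\Z_\ell)$ does not change them, and an unramified twist only shifts $s$. So there is a $\GL(\hat\Z^p)$-invariant tensor
\[
\xi=\sum_i\ff_i\otimes\phi_i\in\pi^p\otimes\mathcal{S}((\A_f^p)^2)
\]
whose zeta integral outside $p$ equals $L^{(p)}(s+1,\As,\chi^{-1})$ for all $\chi$. The scalar $p$ fixes $\xi$ and acts trivially on $\pi^p$. Hence, for a suitable $N$, we may take the $\phi_i$ to be a basis of $M$. We fix such an $N$, and then $c$ as in Section \ref{Eis}.

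Let $F=\sum_jh_j\otimes\phi'_j$ be a locally constant function on $\PP\times X$. We view $h_j$ in $\St$, and $\phi_j'$ as a function supported on primitive vectors, so that $Z_p(F,\chi,s)$ is defined. If $F$ is $\SL(\Z)$-invariant, we put
\[
I(F)=\int_{\SL(\Z)\backslash\HH}\sum_{i,j}\omega(\ff_i\otimes h_j)\wedge\dd\log g_{\phi_i\otimes\phi'_j},
\]
where $\HH$ is embedded in hyperbolic space by $x+it\mapsto(x,t)$.

\begin{prop}\label{RS}
There is a constant $C\neq0$ with the following property. If $gF=\chi(\det g)^{-1}F$ for all $g\in\GL(\Z_p)$, then $Z_p(F,\chi,s)L^{(p)}(s+1,\As,\chi^{-1})$ is holomorphic at $s=0$ and
\[
I(F)=C\big(c^2-\chi(c)^2\big)\Big[Z_p(F,\chi,s)\,L^{(p)}(s+1,\As,\chi^{-1})\Big]_{s=0}.
\]
\end{prop}
\begin{proof}
Write $\xi\otimes F=\sum_n\mathbf{g}_n\otimes\Phi_n$ with $\mathbf{g}_n\in\pi_f$, and put
\[
J(s)=\int_{\SL(\Z)\backslash\HH}\sum_n\omega(\mathbf{g}_n)\wedge\partial E(\tau,\Phi_n,s).
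\]
By rapid decay, $J$ is meromorphic and vanishes at $s=0$. We have $F(w,c^{-1}v)=\chi(c)^2F(w,v)$, and $c\equiv1\bmod N^2$. So (\ref{Kron}) gives $I(F)=-(c^2-\chi(c)^2)J'(0)$.

For $\mathrm{Re}(s)\gg0$ we unfold, writing each $v\in\Q^2\setminus0$ as $(0,b)\gamma$ with $b\in\Q^\times$ and $\gamma\in\pm U(\Z)\backslash\SL(\Z)$. We obtain
\[
J(s)=\int_{0\leq x\leq1,\ t>0}\ \sum_n\sum_{b\in\Q^\times}\Phi_n(0,b)|b|^{-2s}\,\omega(\mathbf{g}_n)\wedge\partial(t^s).
\]
The integrand is periodic in $x$, and only the terms of (\ref{Fourier}) with $\alpha\in\Q$ survive the integration. Therefore
\[
J(s)=\frac{is}{2}\int_0^\infty k'(t)t^{s-1}\dd t\ \sum_n\sum_{a,b\in\Q^\times}W_{\mathbf{g}_n}(\diag(a,1))\Phi_n(0,b)|a|^{1-s}|b|^{-2s}.
\]
By the Iwasawa decomposition and $\A_f^\times=\Q_{>0}\times\hat\Z^\times$, the sum is four times the zeta integral of $\xi\otimes F$ over $\A_f$. That is, it equals $4Z_p(F,\chi,s)L^{(p)}(s+1,\As,\chi^{-1})$. Finally, $k'(t)=-rtK_0(rt)$ with $r=2\pi/\mathrm{Im}\,\theta$. So the integral over $t$ converges for $\mathrm{Re}(s)>-1$ and is $-\pi/2$ at $s=0$.
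\end{proof}

\subsection{The factor at $p$}\label{atp}

For $w\in\PP$ and $v\in\Q_p^2\setminus0$, put $\langle w,v\rangle=w_1v_2-w_2v_1$ and
\[
\inv(w,v)=\frac{\varrho(\bar w_1w_2)}{\N\langle w,v\rangle}.
\]
This does not depend on the homogeneous coordinates of $w$, and $\inv(wg,vg)=\inv(w,v)/\det g$ for $g\in\GL(\Q_p)$. Let $\U\subset\PP\times X$ be the open set where numerator and denominator are non-zero. We get a $\Gamma$-invariant map $\inv:\U\to\Q_p^\times/p^\Z=\Z_p^\times$.

The stabilizer of $(0,1)$ in $\GL(\Q_p)$ acts by $y\mapsto(y+b)/a$, so it acts simply transitively on $\{y\in K_p:\varrho(y)\neq0\}$. Hence, for $u_0=((1,\theta),(0,1))$, the map $g\mapsto u_0g$ identifies $\GL(\Q_p)/p^\Z$ with $\U$. We put $\U_0=u_0\GL(\Z_p)$.

When there is a single prime $\pp$ above $p$, of ramification index $e$, we also put
\begin{equation}\label{h0}
h_0=\frac1e\sum_{j=0}^{e-1}\one_{\{y\in\pp^{-j}\}}\in C^\infty(\PP),\qquad B_0=p\Z_p\times\Z_p^\times\subset X.
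\end{equation}
Both are fixed by the Iwahori subgroup of $\GL(\Z_p)$.

\begin{lemma}\label{local}
\begin{itemize}
\item[a)] If $\chi$ has conductor $p^n>1$, then $Z_p(\one_{\U_0}\chi(\inv),\chi,0)=G(\chi)$.
\item[b)] If $p$ does not split, then $Z_p(h_0\otimes\one_{B_0},1,0)=(p+1)^{-1}(1-p^{-1})^{-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The locally constant, compactly supported functions of $y\in K_p$ map isomorphically onto $\St$. We normalize the Whittaker functional on them as $h\mapsto\int h(y)\ee_p(-\varrho(y))\dd y$, with $\mathrm{vol}(\oo)=1$. For $a\in\Q_p^\times$ we then have
\[
W_h(\diag(a,1))=|a|^2\hat h(a),\qquad\hat h(a)=\int_{K_p}h(y)\ee_p(-a\varrho(y))\,\dd y.
\]
Let $J\subset\GL(\Z_p)$ be an open subgroup which fixes $h$ and satisfies $\chi(\det J)=1$. Let $B=(0,1)J$, and give $X$ volume $1$. Then
\begin{equation}\label{Kir}
Z_p(h\otimes\one_B,\chi,s)=\mathrm{vol}(B)\int_{\Q_p^\times}\hat h(a)\chi_p(a)|a|^{1+s}\,\dd^\times a.
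\end{equation}

For a), let $J$ be the principal congruence subgroup of level $p^n$ and $h=\one_{\theta+p^n\oo}$. Then $h\otimes\one_B$ is the characteristic function of $u_0J$, so
\[
\one_{\U_0}\chi(\inv)=\sum_{g\in\GL(\Z/p^n)}\chi(\det g)\,g(h\otimes\one_B).
\]
The $p^{4n}(1-p^{-1})(1-p^{-2})$ terms of this sum have the same zeta integral. Also $\mathrm{vol}(B)^{-1}=p^{2n}(1-p^{-2})$ and $\hat h(a)=p^{-2n}\ee_p(-a)\one_{p^{-n}\Z_p}(a)$. By (\ref{Kir}), the value at $s=0$ is $\int_{p^{-n}\Z_p}\ee_p(-a)\chi_p(a)\,\dd a=G(\chi)$.

For b), let $J$ be the Iwahori subgroup, so that $B=B_0$ has volume $(p+1)^{-1}$. For $h=\one_{\pp^{-j}}$ with $0\leq j<e$, we have $\hat h=p^j\one_{p^j\Z_p}$. The integral in (\ref{Kir}) at $s=0$ is $(1-p^{-1})^{-1}$ for each $j$.
\end{proof}

\section{An invariant linear form}\label{form}

In this section we extend the integral $I$ to continuous functions. Let $\Delta$ be the group of divisors of degree $0$ on $\PP^1(\Q)$. Let $A$ be a $\C_p[\Gamma]$-module and $\mathcal{Z}$ a $1$-cocycle of $\Gamma$ with values in $\Hom(\Delta\otimes A,\C_p)$.

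Suppose that $a\in A$ is fixed by a torsion-free subgroup $\Gamma'$ of finite index in $\SL(\Z)$. Evaluating $\mathcal{Z}$ at $a$ gives a class in
\[
H^1(\Gamma',\Hom(\Delta,\C_p))=H^2_c(\Gamma'\backslash\HH,\C_p)=\C_p.
\]
We define $P(a)$ as this number divided by $[\SL(\Z):\Gamma']$. It is independent of $\Gamma'$ and linear in $a$. We put
\[
\sigma=\begin{pmatrix}0&-1\\p&0\end{pmatrix}\in\Gamma,\qquad\Tr a=\sum_{\gamma\in\SL(\Z)/\Gamma_0(p)}\gamma a,
\]
the trace being defined for $a$ fixed by $\Gamma_0(p)$.

\begin{lemma}\label{key}
We have $P(\gamma a)=P(a)$ for all $\gamma\in\Gamma$. In particular, if $a$ is fixed by $\Gamma_0(p)$ and $\sigma a=-a$, then $P(\Tr a)=0$.
\end{lemma}
\begin{proof}
Shrink $\Gamma'$ so that $\Gamma''=\gamma\Gamma'\gamma^{-1}\subset\SL(\Z)$. Inner automorphisms act trivially on the cohomology of $\Gamma$. So conjugation by $\gamma$ carries the class attached to $a$ on $\Gamma'$ to the class attached to $\gamma a$ on $\Gamma''$. The map $\tau\mapsto\gamma\tau$ is an orientation preserving isometry from $\Gamma'\backslash\HH$ to $\Gamma''\backslash\HH$. Hence the two classes give the same number, and the two groups have the same index. For the last claim, $P(a)=P(\sigma a)=-P(a)$ and $P(\Tr a)=(p+1)P(a)$.
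\end{proof}

We call a function of $(w,v)$ \emph{degenerate} if it is the sum of a continuous function of $w$ and a continuous function of $v$. We write $F\equiv F'$ if $F-F'$ is degenerate. We take for $A$ the space of continuous $\C_p$-valued functions on $\PP\times X$ modulo degenerate ones, and we set
\begin{equation}\label{Z}
\mathcal{Z}(\gamma)(D\otimes F)=\sum_im\Big(D\otimes\ff_i\otimes\int_XF(\,\cdot\,,v)\,\dd\mu(\gamma,\phi_i)(v)\Big).
\end{equation}
If $F$ is degenerate, the inner integral is constant by Proposition \ref{cocycle} a), so (\ref{Z}) is zero. As $m$ and $\xi$ are $\Gamma$-invariant and $\mu$ is a cocycle, $\mathcal{Z}$ is a cocycle.

Let $F=\sum_jh_j\otimes\phi'_j$ be locally constant and $\SL(\Z)$-invariant. Take $\Gamma'$ fixing all the $\ff_i$, $\phi_i$, $h_j$ and $\phi'_j$. By Proposition \ref{cocycle} b), the class attached to $F$ is the sum of the cup products of
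\[
[\omega(\ff_i\otimes h_j)]\in H^1_c(\Gamma'\backslash\HH,\C)\quad\text{and}\quad\Big[\frac{1}{2\pi i}\dd\log g_{\phi_i\otimes\phi'_j}\Big]\in H^1(\Gamma'\backslash\HH,\C).
\]
So $P(F)$ is a fixed non-zero multiple of $I(F)$. After multiplying the $\ff_i$ by a common constant, Proposition \ref{RS} becomes
\begin{equation}\label{PRS}
P(F)=\frac{c^2-\chi(c)^2}{\Omega}\Big[Z_p(F,\chi,s)\,L^{(p)}(s+1,\As,\chi^{-1})\Big]_{s=0}.
\end{equation}

\section{The $p$-adic $L$-function}\label{padicL}

In this section we construct the measure $\nu_c$. For a continuous function $\beta$ on $\Z_p^\times/\{\pm1\}$, the function $\one_{\U_0}\beta(\inv)$ is continuous and $\SL(\Z)$-invariant. We define
\[
\int\beta\,\dd\nu_c=P\big(\one_{\U_0}\beta(\inv)\big).
\]

\begin{theo}\label{measure}
The map $\nu_c$ is the unique bounded measure satisfying (\ref{interp}).
\end{theo}
\begin{proof}
On $\SL(\Z)$-invariant functions, $P$ is evaluation on a fixed cycle in $H_1(\Gamma',\Delta)$. So it is a finite linear combination of the forms (\ref{Z}), and it is bounded for the sup norm. Formula (\ref{interp}) follows from (\ref{PRS}) and Lemma \ref{local} a). Two measures satisfying (\ref{interp}) differ by a bounded multiple of the Haar distribution, which must be zero.
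\end{proof}

We shall need a second expression for $\nu_c$ when $p$ does not split. Let $\PP_0\subset\PP$ be the orbit of $(1,\theta)$ under $\GL(\Z_p)$. It consists of the points having a $\Z_p$-basis of $\oo$ as homogeneous coordinates. Equivalently, these are the points whose image in $\PP^1(\oo/p\oo)$ is not in $\PP^1(\mathbb{F}_p)$. We have $\PP_0\times X\subset\U$.

\begin{lemma}\label{second}
If $p$ does not split, then $P\big(\one_{\PP_0\times X}\,\beta(\inv)\big)=e\int\beta\,\dd\nu_c$.
\end{lemma}
\begin{proof}
The stabilizer of $(1,\theta)\in\PP$ in $\GL(\Q_p)$ is a copy of $K_p^\times$, which meets $\GL(\Z_p)$ in $\oo^\times$. Let $\varpi$ be a uniformizer of $K_p$. Then $\PP_0\times X$ is the disjoint union of the sets $u_0\varpi^j\GL(\Z_p)$ for $0\leq j<e$. This settles the case $e=1$.

If $e=2$, let $J$ be the Iwahori subgroup $\GL(\Z_p)\cap\varpi\GL(\Z_p)\varpi^{-1}$. Each of the two sets is a disjoint union of $p+1$ sets $u_0Jg$. As $\det J=\Z_p^\times$ and $\SL(\Z[1/p])$ is dense in $\SL(\Q_p)$, we can take $g\in\Gamma$. By Lemma \ref{key}, $P(\one_{u_0Jg}\beta(\inv))$ does not depend on $g$, and the claim follows.
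\end{proof}

\section{A formula for the derivative}\label{derivative}

In this section $p$ does not split in $K$. We write $\Ll=\Ll(\pi)$ and $\lambda=l-\Ll o$. For a function $h$ on $\PP$ and $v\in X$, we denote by $h(v)$ the value of $h$ at the point of $\PP^1(\Q_p)$ defined by $v$.

We first enlarge the domain of $P$. Let $\tilde A$ be the space, modulo degenerate functions, of continuous $F:(K_p^2\setminus0)\times X\to\C_p$ such that
\[
F(aw,v)=F(w,v)+b(v)\lambda(a)\qquad(a\in K_p^\times)
\]
for some continuous function $b$ on $X$. It contains $A$. Integrating such an $F$ against a measure on $X$ gives an element of $\St(\lambda)$.

Lift $\xi$ to $\Pi\otimes M$; by averaging, we can take the lift to be $\GL(\hat\Z^p)$-invariant. Use this lift in (\ref{Z}), with $m$ replaced by the form $\tilde m$ of Proposition \ref{defL}. We get a cocycle with values in $\Hom(\Delta\otimes\tilde A,\C_p)$ which extends $\mathcal{Z}$. So $P$ extends to the elements of $\tilde A$ fixed by a subgroup of finite index in $\SL(\Z)$, and Lemma \ref{key} applies to them.

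We now build an element of $\tilde A$ from two functions, one for $l$ and one for $o$. For $h\in C^\infty(\PP)$, put
\[
T(h)(w,v)=\big(h(v)-h(w)\big)\,l(\langle w,v\rangle)+h(w)\,l(\delta(w)).
\]

\begin{lemma}\label{T}
The function $T(h)$ is continuous on $(K_p^2\setminus0)\times X$, and:
\begin{itemize}
\item[a)] $T(h)(aw,v)=T(h)(w,v)+h(v)l(a)$;
\item[b)] $\gamma T(h)\equiv T(\gamma h)$ for $\gamma\in\Gamma$, and $T(1)\equiv0$;
\item[c)] $T(\one_{\PP_0})\equiv\one_{\PP_0\times X}\log_p(\inv)$.
\end{itemize}
\end{lemma}
\begin{proof}
As $l(p)=0$, the function depends on $v$ only modulo $p^\Z$. We have $\langle w,v\rangle=0$ exactly when $w$ and $v$ define the same point of $\PP$. Near this locus $h(v)-h(w)$ vanishes, and we take the first term to be $0$ there. This gives continuity, and a) is immediate.

For $\gamma\in\Gamma$ we have $l(\langle w\gamma,v\gamma\rangle)=l(\langle w,v\rangle)$, since $\det\gamma\in p^\Z$. So the first term is equivariant, while the second depends only on $w$. This proves b).

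For c), note that $\PP_0$ does not meet $\PP^1(\Q_p)$. Hence both sides differ from $-\one_{\PP_0}(w)\,l(\langle w,v\rangle)$ by a function of $w$.
\end{proof}

Next, put $R_0=o\circ\delta$ and $R_1=\sigma R_0$. Explicitly,
\[
R_0(w)=\min(o(w_1),o(w_2)),\qquad R_1(w)=\min(o(w_1),o(w_2)+2).
\]
The function $R_0$ is fixed by $\SL(\Z)$, the function $R_1$ is fixed by $\Gamma_0(p)$, and $\sigma R_1=R_0+2$. With $h_0$ as in (\ref{h0}), we put
\[
S(w,v)=\tfrac12\,h_0(v)\big(R_0(w)+R_1(w)\big).
\]
It is fixed by $\Gamma_0(p)$ and satisfies $S(aw,v)=S(w,v)+h_0(v)o(a)$.

\begin{lemma}\label{S}
We have
\[
\sigma h_0=1-h_0,\qquad\Tr h_0=p+\tfrac1e\one_{\PP_0},\qquad\sigma S\equiv-S,\qquad\Tr S\equiv\Tr(h_0\otimes\one_{B_0}).
\]
\end{lemma}
\begin{proof}
The difference $R_1-R_0$ equals $0$, $1$ or $2$ according as $o(y)\geq0$, $o(y)=-1$ or $o(y)\leq-2$. The middle case occurs only if $e=2$. Thus $R_1-R_0=2(1-h_0)$, and applying $\sigma$ gives $\sigma h_0=1-h_0$.

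The set $\{y\notin\pp^{1-e}\}$ is the fiber of $\PP\to\PP^1(\oo/p\oo)$ above $\infty$. Its $p+1$ translates are the fibers above $\PP^1(\mathbb{F}_p)$, so its characteristic function has trace $1-\one_{\PP_0}$. If $e=2$, the translates of $\{y\notin\oo\}$ partition $\PP$. In both cases $\Tr(1-h_0)=1-\frac1e\one_{\PP_0}$, which is the second formula.

We have $\sigma S=\frac12(1-h_0(v))(R_0(w)+R_1(w)+2)\equiv-S$. Finally,
\[
S=h_0(v)R_0(w)+h_0(v)\big(1-h_0(w)\big).
\]
The trace of the first term is $(\Tr h_0)(v)R_0(w)=pR_0(w)$, which is degenerate. The second term is $\equiv h_0(w)(1-h_0(v))$, and $1-h_0(v)=\one_{B_0}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
The function $\one_{\PP_0\times X}$ is degenerate. By Lemma \ref{second} we get $\int\dd\nu_c=0$. So $L_p(1,\As)=0$, and the derivative at $s=1$ is $(c^2-1)^{-1}\int\log_p\dd\nu_c$.

Consider
\[
F=T(h_0)-\Ll S.
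\]
It satisfies $F(aw,v)=F(w,v)+h_0(v)\lambda(a)$, so it defines an element of $\tilde A$. By Lemmas \ref{T} and \ref{S}, this element is fixed by $\Gamma_0(p)$, and
\[
\sigma F\equiv-F,\qquad\Tr F\equiv\tfrac1e\one_{\PP_0\times X}\log_p(\inv)-\Ll\Tr(h_0\otimes\one_{B_0}).
\]
Lemma \ref{key} gives $P(\Tr F)=0$. Both terms of $\Tr F$ belong to $A$. We evaluate the first by Lemma \ref{second}. The second is locally constant and $\GL(\Z_p)$-invariant, so we evaluate it by (\ref{PRS}) and Lemma \ref{local} b). We obtain
\[
\int\log_p\dd\nu_c=\Ll\,(c^2-1)\,(1-p^{-1})^{-1}\,\frac{L^{(p)}(1,\As)}{\Omega}.
\]
The Steinberg representation of $\GL(K_p)$ is a base change from $\Q_p$, so the Euler factor of $L(s,\As)$ at $p$ is $(1-p^{-s})^{-1}(1-\eta(p)p^{1-s})^{-1}$. Hence $L(s,\As)$ is holomorphic at $s=1$, and
\[
(1-p^{-1})^{-1}L^{(p)}(1,\As)=(1-\eta(p))L(1,\As).
\]
This proves the formula.

It remains to see that $L(1,\As)\neq0$. The functional equation \cite{Ram} relates this value to $L(2,\mathrm{As}(\pi^\vee))$, which lies on the edge of the critical strip and is non-zero by \cite{Sha}. The archimedean factor $\Gamma_\R(s)^2\Gamma_\C(s)$ is finite and non-zero at $s=1$ and $s=2$, and the claim follows.
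\end{proof}

\section{The case of a split prime}\label{split}

In this section $p$ splits in $K$, and we prove Theorem \ref{main} ii) by a similar argument. Write $w=(w',w'')$ with $w',w''\in\Q_p^2\setminus0$. Let $x_1,x_2,x_3\in\PP^1(\Q_p)$ be the points defined by $w'$, $w''$ and $v$. Up to a constant in $\Z_p^\times$, we have
\begin{equation}\label{invsplit}
\inv(w,v)=\frac{\langle w',w''\rangle}{\langle w',v\rangle\langle w'',v\rangle}.
\end{equation}
So $\U$ is the set where the $x_i$ are distinct, and $\U_0$ is the set where their reductions $\bar x_i\in\PP^1(\mathbb{F}_p)$ are distinct.

Let $\mathcal{V}$ be the space of locally constant, compactly supported functions on $\{(x_1,x_2,x_3):x_2\neq x_1,\ x_2\neq x_3\}$. Define $\delta$ on $\Q_p^2\setminus0$ as in Section \ref{Linv}, and put
\[
\rho=\log_p\frac{\langle w',v\rangle}{\delta(w')},
\]
a continuous function on the part of $\PP\times X$ where $x_1\neq x_3$. By (\ref{invsplit}), $\log_p(\inv)+\rho$ extends continuously to the set $\{x_2\neq x_1,\ x_2\neq x_3\}$. For $h\in\mathcal{V}$, let $h^\flat(x_1,x_2)=h(x_1,x_2,x_1)$ and put
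\[
T'(h)=h\cdot\big(\log_p(\inv)+\rho\big)-(h-h^\flat)\,\rho.
\]

\begin{lemma}\label{Tsplit}
The map $T':\mathcal{V}\to A$ is well defined and $\Gamma$-equivariant, and $T'(\one_{\U_0})=\one_{\U_0}\log_p(\inv)$.
\end{lemma}
\begin{proof}
The first term, extended by zero, is continuous because of the support of $h$. The second is continuous because $h-h^\flat$ vanishes near $x_1=x_3$. On the dense set $\U$ we have
\[
T'(h)=h\log_p(\inv)+h^\flat\rho.
\]
Here $\inv$ is $\Gamma$-invariant, and $\gamma\rho-\rho$ is a continuous function of $x_1$ alone. So $\gamma T'(h)-T'(\gamma h)$ depends only on $w$, and it is degenerate. For $h=\one_{\U_0}$ we have $h^\flat=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Let $b\in\mathcal{V}$ be the characteristic function of $\{x_1,x_3\in\Z_p,\ x_2\notin\Z_p\}$. Then $\sigma b$ is that of $\{x_1,x_3\notin\Z_p,\ x_2\in\Z_p\}$, and both are fixed by $\Gamma_0(p)$. The complement of $\Z_p$ is the residue disc of $\infty$, so
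\[
\Tr b=\one_{\{\bar x_2\neq\bar x_1,\ \bar x_2\neq\bar x_3\}},\qquad\Tr\sigma b=\one_{\{\bar x_1=\bar x_3\neq\bar x_2\}}.
\]
Thus $a=b-\sigma b$ satisfies $\sigma a=-a$ and $\Tr a=\one_{\U_0}$. We apply Lemma \ref{key} to $a$ and, using Lemma \ref{Tsplit}, to $T'(a)$. We obtain
\[
\int\dd\nu_c=P(\Tr a)=0,\qquad\int\log_p\dd\nu_c=P(\Tr T'(a))=0.
\]
Hence $L_p(s,\As)$ and its first derivative vanish at $s=1$.
\end{proof}

\end{document}
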